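\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\MM}{\mathcal{M}_+}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\FF}{\mathbf{F}}

\title{Fast reaction limit for an aggregation model of cockroaches: continuous switching rates, optimal initial data and arbitrary dimension}
\author{Claude}
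\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elia\v{s}, Izuhara, Mimura and Tang modelled cockroach aggregation by a reaction-diffusion system with a slow and a fast subpopulation. They proved convergence to a cross-diffusion system as the switching becomes instantaneous. Their theorem requires positive $C^1$ rates with bounded logarithmic derivatives, initial densities in $L^{2+\delta}$, a bounded initial pheromone, and an extra hypothesis in dimensions $N\ge3$. We prove the convergence in every dimension, for all diffusion coefficients, and for all continuous non-negative rates without a common zero. The initial data may be finite measures, in particular arbitrary $L^1$ functions, provided that the potential of the initial density is finite almost everywhere with respect to that density. In the presence of logistic growth this condition is also necessary. For H\"older continuous rates the convergence is uniform at positive times, which yields the convergence of stationary solutions. We also prove uniqueness of the limit for Kato class densities and Lipschitz motility. The main tools are a monotonicity formula and a nonlinear duality estimate.
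\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Aggregation and dispersal of cockroaches}

Cockroaches gather in shelters under the influence of a pheromone which they secrete and which slows them down. They scatter again when a shelter becomes crowded; see \cite[Section 1.1]{EIMT} for the experimental literature. Both tendencies can be modelled without directed motion. It suffices that each individual moves randomly in one of two states, slow or fast, and changes state in response to the pheromone. This way of generating cross-diffusion is due to Iida, Mimura and Ninomiya \cite{IMN}. It was applied to aggregation in \cite{FIMU,EIM}, and the effect of crowding was added by Elia\v{s}, Izuhara, Mimura and Tang \cite{EIMT}.

\subsection{Mathematical modelling}

Let $u_1$ and $u_2$ be the densities of slow and fast individuals, let $u=u_1+u_2$, and let $v$ be the pheromone concentration. The model of \cite{EIMT} is
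\begin{equation}\label{sys}
\left\{\begin{aligned}
\pa_t u_1&=d\Delta u_1+a_1(1-u)u_1-\frac1\eps\big(q(v)u_1-p(v)u_2\big),\\
\pa_t u_2&=(d+D)\Delta u_2+a_2(1-u)u_2+\frac1\eps\big(q(v)u_1-p(v)u_2\big),\\
\pa_t v&=D_v\Delta v+\alpha u-\beta v .
\end{aligned}\right.
\end{equation}
It is posed with homogeneous Neumann conditions in a smooth, bounded, connected domain $\Omega\subset\mathbb R^N$. Throughout, $N\ge1$, $d,D,D_v,\alpha,\beta>0$ and $a_1,a_2\ge0$. As $\eps\to0$ one expects that
\begin{equation}\label{split}
u_1=(1-\rho(v))u,\qquad u_2=\rho(v)u,\qquad\text{where }\rho=\frac{q}{p+q},
\end{equation}
and that $(u,v)$ solves the cross-diffusion system
\begin{equation}\label{lim}
\left\{\begin{aligned}
\pa_t u&=\Delta(\gamma(v)u)+b(v)(1-u)u,\\
\pa_t v&=D_v\Delta v+\alpha u-\beta v,
\end{aligned}\right.
\qquad \gamma=d+D\rho,\quad b=a_1(1-\rho)+a_2\rho .
\end{equation}

\subsection{Contribution of our work}

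Theorem 3.1 of \cite{EIMT} justifies this limit in $L^2(\Omega\times(0,T))$, along a subsequence, for $a_1,a_2>0$ and under three assumptions.
\begin{itemize}
\item[(A1)] The rates $p,q$ are $C^1$ and positive, and $p'/p$, $q'/q$ are bounded.
\item[(A2)] The initial densities lie in $L^{2+\delta_0}(\Omega)$ for some $\delta_0>0$, and $v_0\in H^1(\Omega)\cap L^\infty(\Omega)$ is bounded away from zero.
\item[(A3)] Either $N\le2$, or $p,q$ are bounded, or $D/d$ is small in terms of a maximal regularity constant.
\end{itemize}
We remove (A3), reduce (A1) to continuity of $p,q\ge0$ with $p+q>0$, and replace (A2) by a condition on measures which every $L^1$ function satisfies (Theorem \ref{thm:main}). For $a_1,a_2>0$ this class of data cannot be enlarged: for any other finite measure, neither \eqref{sys} nor \eqref{lim} has a solution (Theorem \ref{thm:nec}).

The conclusion is also stronger. Under (A1) and (A2) the convergence is uniform at positive times in every dimension, and no subsequence is needed when $N\le4$. Since our estimates at positive times depend on the data only through their masses, they also give the convergence of stationary solutions (Corollary \ref{cor}). This was observed numerically and left open in \cite[Section 2.3]{EIMT}.

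\medskip
The closest results besides \cite{EIMT} concern triangular competition systems. Desvillettes and Trescases \cite{DT} proved convergence by energy and duality methods. Brocchieri and Corrias \cite{BC} treated density-dependent switching. Bouton \cite{B} obtained uniform estimates and convergence rates for $N\le4$ and $C^{2,\alpha}$ data. In these works the rates are differentiable and the signal is bounded by the maximum principle; neither property is available here. For classical solutions of the limit system without growth, see Xiao and Jiang \cite{XJ} and the references therein. We do not address convergence rates.

Our condition on the initial density is the one found by Baras and Pierre \cite{BP} for the scalar equation $\pa_tu-\Delta u+u^2=0$, for which Brezis and Friedman \cite{BF} had excluded Dirac masses when $N\ge2$. We show that it is also the exact condition for \eqref{sys}, uniformly in $\eps$, and for \eqref{lim}, although these systems have no comparison principle.

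\medskip
The proof has three ingredients. The first is a monotonicity formula for the inequality $\pa_ty\le\Delta(\mu y)$, where $\mu$ is only measurable with $d\le\mu\le d+D$. It bounds a H\"older norm of $v$ by the initial masses. A similar gain is obtained in \cite{CGV,FMT,BDD} from oscillation estimates of Krylov--Safonov type. We use instead an explicit barrier, in the spirit of the anomalous self-similar solutions of \cite{KPV}.

The second is an $L^r$ estimate for the switching system with merely continuous coefficients. It combines the duality method \cite{PS,CDF} with the weighted energies of \cite{DT}. We multiply the energy inequality by $\eps$, so that its weights need only be approximated and are never differentiated.

The third is a nonlinear version of the $L^2$ duality estimate, which shows that no mass is lost at $t=0$. One of its steps is a pointwise bound on potentials similar to that of Fujie and Jiang \cite{FJ}.

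\medskip
\noindent\textbf{Organisation of the paper.} Section \ref{sec2} contains the statements, the uniform estimates and the passage to the limit, followed by uniqueness, optimality and stationary solutions. Solutions for fixed $\eps>0$ are constructed in the Appendix.

\section{Singular limit of the problem (\ref{sys}) when \texorpdfstring{$\eps\to0$}{epsilon tends to 0}}\label{sec2}

We write $Q_{\tau,T}=\Omega\times(\tau,T)$ and $Q_T=Q_{0,T}$. Let $\MM$ be the set of finite non-negative measures on $\Ob$, with mass denoted by $\|\cdot\|_1$. Let $S(t)$ be the Neumann heat semigroup, $G_t$ its kernel, and
\[
\Gamma_h=\int_0^hS(\sigma)\dd\sigma .
\]
For $u_0\in\MM$, the potential $\Gamma_hu_0:\Ob\to[0,\infty]$ is defined at every point through the kernel. Our assumptions are the following.
\begin{itemize}
\item[(H1)] $p,q:[0,\infty)\to[0,\infty)$ are continuous and $p+q>0$.
\item[(H2)] $u_0,v_0\in\MM$, and $\Gamma_1u_0<\infty$ holds $u_0$-almost everywhere.
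\end{itemize}
Since $\Gamma_1u_0\in L^1(\Omega)$, (H2) holds for all non-negative $u_0,v_0\in L^1(\Omega)$. In the language of potential theory, it says that $u_0$ does not charge polar sets.

We set $d_1=d$, $d_2=d+D$, $a=\max\{a_1,a_2\}$ and
\begin{gather*}
m=d_1u_1+d_2u_2,\qquad R=q(v)u_1-p(v)u_2,\\
f_i=a_i(1-u)u_i,\qquad f=f_1+f_2,\qquad g=u(a_1u_1+a_2u_2).
\end{gather*}
We regard \eqref{lim} as the case $\eps=0$, with $u_1,u_2$ given by \eqref{split}. Then $\pa_tu=\Delta m+f$ for every $\eps\in[0,1]$.

\begin{definition}\label{def}
A weak solution of \eqref{sys}, or of \eqref{lim}, is a non-negative triple $(u_1,u_2,v)$ on $\Omega\times(0,\infty)$ with the following two properties. First, $u^2,v,R\in L^1(Q_{\tau,T})$ for all $0<\tau<T$. Second, the equations hold, with all derivatives moved onto the test function, against every $\varphi\in C_c^{2,1}(\Ob\times(0,\infty))$ with $\pa_\nu\varphi=0$. The solution has data $(u_0,v_0)\in\MM^2$ if $u(t)\to u_0$ and $v(t)\to v_0$ weakly-$*$ as $t\to0$.
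\end{definition}

Here $u(t)$ and $v(t)$ are the weakly-$*$ continuous representatives provided by the equations. The global weak solutions of \cite{EIMT} are weak solutions in this sense. The way in which $u_0$ is divided between the two states does not affect our estimates, and it may depend on $\eps$.

\begin{theorem}\label{thm:main}
Assume {\rm(H1)} and {\rm(H2)}. For every $\eps\in(0,1]$, system \eqref{sys} has a weak solution with data $(u_0,v_0)$. Let $(u_1^\eps,u_2^\eps,v^\eps)$ be any such solutions.
\begin{itemize}
\item[(i)] Every sequence $\eps\to0$ has a subsequence along which, for all $0<\tau<T$ and $1<r<\infty$,
\[
u_i^\eps\to u_i\ \text{ in }L^1(Q_T)\cap L^r(Q_{\tau,T}),\qquad
v^\eps\to v\ \text{ in }L^1(Q_T)\cap W^{2,1}_r(Q_{\tau,T}).
\]
The limit satisfies \eqref{split} and is a weak solution of \eqref{lim} with data $(u_0,v_0)$. If $p,q$ are locally H\"older continuous, then $u_i^\eps\to u_i$ uniformly on $\Qb_{\tau,T}$.
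\item[(ii)] If $a_1,a_2>0$, or if $\int\Gamma_1u_0\dd u_0<\infty$, then in addition $u_i^\eps\to u_i$ in $L^2(Q_T)$ and $v^\eps-v\to0$ in $W_2^{2,1}(Q_T)$.
\item[(iii)] If $\rho$ is Lipschitz continuous on $[0,\infty)$ and $u_0$ satisfies the Kato condition
\begin{equation}\label{kato}
\lim_{h\to0}\ \sup_{\Ob}\Gamma_hu_0=0,
\end{equation}
then \eqref{lim} has exactly one weak solution with data $(u_0,v_0)$, and the whole family converges.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:nec}
Assume {\rm(H1)}. Suppose that, for some $\eps\in[0,1]$, there is a weak solution with data $(u_0,v_0)\in\MM^2$. If $a_1,a_2>0$, or more generally if $u\in L^2(Q_1)$, then {\rm(H2)} holds.
\end{theorem}

For the next statement, let $\mathcal A_0\subset C(\Ob)^3$ be the set of all values $(u_1,u_2,v)(t)$ of bounded, continuous, non-negative solutions of \eqref{split}--\eqref{lim} defined for all $t\in\mathbb R$.

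\begin{corollary}\label{cor}
Assume {\rm(H1)}, let $p,q$ be locally H\"older continuous, and let $a_1,a_2>0$.
\begin{itemize}
\item[(i)] Weak solutions of \eqref{sys} satisfy $\limsup_{t\to\infty}(\|u^\eps(t)\|_\infty+\|v^\eps(t)\|_\infty)\le C_*$, with $C_*$ independent of $\eps\in(0,1]$ and of the data. The distance in $C(\Ob)^3$ from $(u_1^\eps,u_2^\eps,v^\eps)(t)$ to $\mathcal A_0$ tends to zero as $(\eps,t)\to(0,\infty)$, uniformly for data of bounded mass.
\item[(ii)] Every sequence of non-negative stationary solutions of \eqref{sys} with $\eps\to0$ has a subsequence converging uniformly to a stationary solution of \eqref{lim}.
\item[(iii)] Let $p,q$ be positive and $C^1$. Consider a positive continuous stationary solution of \eqref{lim} at which the linearised stationary problem has only the trivial solution. It is the uniform limit, as $\eps\to0$, of positive stationary solutions of \eqref{sys}.
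\end{itemize}
\end{corollary}

\begin{remark}
Assumption (A1) implies (H1), because $\log p$ and $\log q$ are Lipschitz. It also makes $\rho$ Lipschitz, because $\rho'=\rho(1-\rho)(q'/q-p'/p)$. Condition \eqref{kato} holds for $u_0\in L^r(\Omega)$ with $r>N/2$, $r\ge1$, and for every measure if $N=1$. Hence Theorem \ref{thm:main}(iii) applies under (A1) and (A2) whenever $N\le4$. We do not know whether the whole family converges without \eqref{kato}.
\end{remark}

We use the following notation and standard facts.
\begin{itemize}
\item $X_r(Q)$ consists of the functions in $W^{2,1}_r(Q)$ which satisfy the Neumann condition. We omit $\mathrm dx$ and $\mathrm dt$ in integrals.
\item For all $t>0$ and with $\bar t=\min\{t,1\}$, the kernel satisfies \cite{GS}
\[
C^{-1}\bar t^{-N/2}e^{-C|x-z|^2/t}\le G_t(x,z)\le C\bar t^{-N/2}e^{-|x-z|^2/(Ct)} .
\]
We can therefore fix $\lambda\ge2d_2/d_1$ such that
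\begin{equation}\label{harnack}
G_s\le CG_\sigma\qquad\text{whenever }\lambda s\le\sigma\le2\lambda s .
\end{equation}
We also use the smoothing estimate
\begin{equation}\label{smooth}
\sqrt t\,\|\na S(t)\psi\|_\infty+t\|\Delta S(t)\psi\|_\infty\le C\|\psi\|_\infty .
\end{equation}
\item (Maximal regularity \cite{DHP,LSU}.) Let $Q=Q_{t_0,t_1}$, $1<r<\infty$, $\psi\in L^r(Q)$, and let $c\in C(\Qb)$ satisfy $d_1\le c\le d_2$. The problem
\begin{equation}\label{dual}
\pa_t\varphi+c\Delta\varphi=-\psi,\qquad\varphi(t_1)=0,
\end{equation}
has a unique solution in $X_r(Q)$. It satisfies $\|\varphi\|_{W^{2,1}_r}\le C\|\psi\|_r$, and $\varphi\ge0$ if $\psi\ge0$. By perturbation, $C$ is uniform for $c$ in a compact subset of $C(\Qb)$.
\end{itemize}

\subsection{The reaction-diffusion system for \texorpdfstring{$\eps>0$}{positive epsilon}}

\begin{proposition}[Existence for fixed $\eps$]\label{prop:ex}
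Assume {\rm(H1)} and {\rm(H2)}. Let $\eps\in(0,1]$ and $u_0=u_{1,0}+u_{2,0}$ with $u_{i,0}\in\MM$. Then \eqref{sys} has a weak solution with data $(u_0,v_0)$. If $p,q$ are bounded, or if $u_{1,0},u_{2,0},v_0\in L^1(\Omega)$, it can be chosen so that $u_i(t)\to u_{i,0}$ weakly-$*$ as $t\to0$.
\end{proposition}

The proof uses some of the estimates below and is given in Appendix \ref{app}.

We record some consequences of Definition \ref{def}, valid for all $\eps\in[0,1]$. By density,
\begin{equation}\label{weak}
\Big[\int_\Omega u\varphi\Big]_{t_0}^{t_1}=\iint_{Q_{t_0,t_1}}\big(u\pa_t\varphi+m\Delta\varphi+f\varphi\big)
\end{equation}
for $0<t_0<t_1$ and $\varphi\in X_s(Q_{t_0,t_1})$ with $s>N+2$. Note that $-g\le f\le au-g$. Testing with $1$, we find for a solution with data $(u_0,v_0)$ that
\begin{equation}\label{mass}
\|u(t)\|_1+\iint_{Q_t}g\le e^{at}\|u_0\|_1,\qquad \|v(t)\|_1\le\|v_0\|_1+\alpha te^{at}\|u_0\|_1 .
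\end{equation}
Thus $f\in L^1(Q_T)$, and $t_0=0$ is allowed in \eqref{weak} when $\varphi\in C^{2,1}$. The same holds for the equation of $v$. In particular, for $\eps=0$ we recover \cite[Definition 3.1]{EIMT}.

Finally, put
\[
y=e^{-at}u,\qquad \mu=m/u\in[d_1,d_2],
\]
with $\mu=d_1$ where $u=0$. For test functions $\varphi\ge0$ as above, \eqref{weak} gives
\begin{equation}\label{sub}
\Big[\int_\Omega y\varphi\Big]_{t_0}^{t_1}+\iint_{Q_{t_0,t_1}}e^{-at}g\varphi\le\iint_{Q_{t_0,t_1}}y\,(\pa_t\varphi+\mu\Delta\varphi).
\end{equation}

\subsection{Uniform-in-\texorpdfstring{$\eps$}{epsilon} a-priori estimates}

The next proposition does not use (H2). Its constants may depend on $\tau,T,M,r,\Omega$ and the coefficients of the system, but not on $\eps$ or on the particular solution.

\begin{proposition}\label{prop:est}
Assume {\rm(H1)}. Let $0<\tau<T$, $M>0$ and $2\le r<\infty$. Consider all weak solutions with $\eps\in[0,1]$ and with data such that $\|u_0\|_1+\|v_0\|_1\le M$.
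\begin{itemize}
\item[(i)] $\|v\|_{C^{\theta,\theta/2}(\Qb_{\tau,T})}\le C$, where $\theta\in(0,1)$ depends only on $\Omega,d,D$.
\item[(ii)] $\|u\|_{L^r(Q_{\tau,T})}\le C$.
\item[(iii)] For $\eps\in(0,1]$, the functions $m$ lie in one compact subset of $L^r(Q_{\tau,T})$. Moreover $R\to0$ in $L^r(Q_{\tau,T})$ as $\eps\to0$, uniformly over these solutions. If $p,q$ are locally H\"older continuous, both statements hold with $C(\Qb_{\tau,T})$ in place of $L^r(Q_{\tau,T})$.
\item[(iv)] For $\tau\le1$, with $C$ depending only on $a$ and $d$,
\begin{equation}\label{init}
\iint_{Q_\tau}g\le C\int_{\Ob}\big(1-e^{-\Gamma_{2d_2\tau}u_0}\big)\dd u_0,\qquad
\iint_{Q_\tau}u^2\le C\int_{\Ob}\Gamma_{2d_2\tau}u_0\dd u_0 .
\end{equation}
\end{itemize}
\end{proposition}

We prove the parts in order. As $\tau$ and $T$ are arbitrary, a part already proved may be used on a larger cylinder.

\subsubsection{A monotonicity formula}

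\begin{lemma}\label{lem:mono}
There is $\theta\in(0,1)$, depending only on $\Omega,d,D$, such that the solutions in Proposition \ref{prop:est} satisfy
\[
\|S(s)u(t)\|_\infty\le C\min\{s,1\}^{\theta-1}\qquad\text{for }s>0,\ \tau\le t\le T.
\]
\end{lemma}

\begin{proof}
Since $S$ contracts $L^\infty$, we may assume $s\le1$. Fix $x_0\in\Ob$ and write $G_\sigma=G_\sigma(\cdot,x_0)$. For $h>0$ define
\[
L_h=\int_{2d_2h}^\infty e^{2d_2-\sigma/h}G_\sigma\dd\sigma,\qquad
K_h=\int_{d_1h}^{2d_2h}G_\sigma\dd\sigma+L_h .
\]
These functions are smooth and satisfy the Neumann condition. Using $\Delta G_\sigma=\pa_\sigma G_\sigma$, we compute
\begin{align*}
\Delta K_h&=-G_{d_1h}+\frac1hL_h,\\
\pa_hK_h&=-d_1G_{d_1h}+\int_{2d_2h}^\infty\frac{\sigma}{h^2}e^{2d_2-\sigma/h}G_\sigma\dd\sigma\ge-d_1G_{d_1h}+\frac{2d_2}hL_h .
\end{align*}
By \eqref{harnack} and $\lambda d_1\ge2d_2$,
\[
K_h\le C\int_{d_1h}^{2d_2h}G_{\lambda\sigma}\dd\sigma+L_h\le C'L_h .
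\]
Take $\theta=\min\{1/2,d_2/C'\}$. Then for every value $\mu\in[d_1,d_2]$,
\[
\pa_hK_h-\mu\Delta K_h\ge(\mu-d_1)G_{d_1h}+\frac{2d_2-\mu}{h}L_h\ge\frac\theta hK_h .
\]
Hence $(\pa_h-\mu\Delta)(h^{-\theta}K_h)\ge0$. By \eqref{sub}, for any $t_*>0$ the function
\[
t'\mapsto(t_*-t')^{-\theta}\int_\Omega y(t')K_{t_*-t'}
\]
is non-increasing on $[0,t_*)$.

Choose $t_*=t+h$ with $h=\lambda s/d_1$. As $\tau\le t_*\le T+\lambda/d_1$, the value at $t'=0$ is at most $CM$. On the other hand, \eqref{harnack} gives $K_h\ge\int_{\lambda s}^{2\lambda s}G_\sigma\dd\sigma\ge sG_s/C$. The value at $t'=t$ is therefore at least $C^{-1}s^{1-\theta}(S(s)y(t))(x_0)$.
\end{proof}

\subsubsection{Heat regularisation}

\begin{proof}[Proof of Proposition \ref{prop:est} part (i)]
Testing with the backward heat flow gives Duhamel's formula for $\hat v=e^{\beta t}v$:
\[
\hat v(t)=S\big(D_v(t-\tfrac\tau2)\big)\hat v(\tfrac\tau2)+\alpha\int_{\tau/2}^te^{\beta\sigma}S\big(D_v(t-\sigma)\big)u(\sigma)\dd\sigma .
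\]
By \eqref{mass}, the first term is bounded in $C^1(\Qb_{\tau,T})$. For $\sigma\in[\tau/2,T]$ let $w(\cdot,s)=S(s)u(\sigma)$. Lemma \ref{lem:mono} and \eqref{smooth} give
\[
|w|+\sqrt s\,|\na w|+s|\pa_sw|\le Cs^{\theta-1}\qquad\text{for }0<s\le D_vT.
\]
Consequently, for $s\le s'\le D_vT$,
\[
|w(x,s)-w(x',s')|\le C\big(|x-x'|^\theta+|s-s'|^{\theta/2}\big)s^{\theta/2-1}.
\]
The last factor is integrable at $s=0$. When we compare two times $t<t'$, the remaining integral over $(t,t')$ is at most $C(t'-t)^\theta$. This proves the claim.
\end{proof}

We will also need a crude bound which depends on $\eps$.

\begin{lemma}\label{lem:crude}
For $\eps\in(0,1]$ we have $\|u\|_{L^\infty(Q_{\tau,T})}\le C\eps^{-N}$. Moreover $u_1,u_2,v\in X_r(Q_{\tau,T})$, with norms at most $C\eps^{-2N}$.
\end{lemma}

\begin{proof}
By part (i), $\pa_tu_i-d_i\Delta u_i\le Cu/\eps$ in $Q_{\tau/2,T}$. If $1/s-1/\tilde s=1/N$, then $\|S(t)\|_{L^s\to L^{\tilde s}}\le Ct^{-1/2}$ on bounded time intervals. For fixed $\tau/2\le t'<t''\le\tau$, Duhamel's formula thus gives
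\[
\sup_{t''\le t\le T}\|u(t)\|_{\tilde s}\le C\eps^{-1}\sup_{t'\le t\le T}\|u(t)\|_{s}.
\]
Starting from \eqref{mass}, we reach $\tilde s=\infty$ in $N$ steps. The second claim follows from maximal regularity for the heat equation, after a cut-off in time.
\end{proof}

\subsubsection{Duality and energy estimates}

In the next two lemmas $Q=Q_{t_0,t_1}$, norms are taken on $Q$, $r'=r/(r-1)$, and
\[
\|F\|_*=\sup\Big\{\Big|\iint_QF\varphi\Big|:\ \varphi\in X_{r'}(Q),\ \|\varphi\|_{W^{2,1}_{r'}}\le1\Big\}.
\]
The parabolic Sobolev embedding \cite{LSU} gives
\begin{equation}\label{embed}
\|F\|_*\le C\|F\|_s\qquad\text{if }1\le s\le r\text{ and }\frac1s-\frac1r<\frac2{N+2}.
\end{equation}

\begin{lemma}\label{lem:dual}
Let $1<r<\infty$, and let $c$ range over a compact subset of $C(\Qb)$ with $d_1\le c\le d_2$. Let $E\in L^r(Q)$, $\tilde F\in L^1(Q)$, and $F\in L^s(Q)$ with $s$ as in \eqref{embed}. Suppose that $U\in L^2(Q)$ solves
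\[
\pa_tU-\Delta(cU+E)=\tilde F,\qquad U(t_0)=0,
\]
in the sense of \eqref{weak}. If $\tilde F=F$, or if $U\ge0$ and $\tilde F\le F$, then $\|U\|_r\le C(\|E\|_r+\|F\|_*)$.
\end{lemma}

\begin{proof}
Let $\psi$ be bounded, and non-negative in the second case. The solution $\varphi$ of \eqref{dual} is an admissible test function. Hence
\[
\iint_QU\psi\le\iint_Q(E\Delta\varphi+F\varphi)\le C(\|E\|_r+\|F\|_*)\|\psi\|_{r'} .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lin}
Let $2\le r<\infty$. Let $(k_1,k_2)$ range over a compact subset of $C(\Qb)^2$ whose elements satisfy $k_i\ge0$ and $k_1+k_2>0$. Let $U_i\in X_r(Q)$ with $U_i(t_0)=0$, let $E,F_i\in L^r(Q)$, and put $\RR=k_1U_1-k_2U_2$. Suppose that
\begin{equation}\label{linear}
\pa_tU_i-d_i\Delta U_i=\frac{(-1)^i}\eps(\RR+E)+F_i,\qquad i=1,2,
\end{equation}
or that $U_1,U_2\ge0$ and \eqref{linear} holds with ``$\le$''. Write $\UU=(U_1,U_2)$ and $\FF=(F_1,F_2)$. For each $\delta>0$ there are $\eps_\delta,C_\delta>0$ such that
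\begin{equation}\label{defect}
\|\RR\|_r\le\delta\|\UU\|_r+C_\delta\big(\|E\|_r+\eps\|\FF\|_r\big)\qquad\text{for }0<\eps\le\eps_\delta .
\end{equation}
Furthermore, there are $\eps_0,C>0$ such that
\begin{equation}\label{linest}
\|\UU\|_r\le C\big(\|E\|_r+\eps\|\FF\|_r+\|F_1+F_2\|_*\big)\qquad\text{for }0<\eps\le\eps_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta\in(0,1)$. Smooth non-negative functions satisfying the Neumann condition are dense in the non-negative cone of $C(\Qb)$, as one sees by applying $S$ in $x$ and mollifying in $t$. By compactness, we can choose such functions $\chi_i$ from a finite list, so that
\[
\|\chi_i-k_i^{r-1}\|_\infty\le\eta,\qquad\|\chi_i\|_{C^{2,1}}\le C_\eta .
\]
Put $j(z)=|z|^{r-2}z$. Integrating by parts and dropping two non-negative terms, we get
\[
\iint_Q(\pa_tU_i-d_i\Delta U_i)\chi_ij(U_i)\ge-\frac1r\iint_Q|U_i|^r(\pa_t\chi_i+d_i\Delta\chi_i).
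\]
We multiply \eqref{linear} by $\eps\chi_ij(U_i)$ and sum over $i$:
\[
\iint_Q(\RR+E)\big(\chi_1j(U_1)-\chi_2j(U_2)\big)\le C_\eta\eps\|\UU\|_r^r+C\eps\|\FF\|_r\|\UU\|_r^{r-1}.
\]
Now $|\chi_ij(U_i)-j(k_iU_i)|\le\eta|U_i|^{r-1}$, and $(z-z')(j(z)-j(z'))\ge2^{2-r}|z-z'|^r$. Therefore
\[
2^{2-r}\|\RR\|_r^r\le(C\eta+C_\eta\eps)\|\UU\|_r^r+C\big(\|E\|_r+\eps\|\FF\|_r\big)\|\UU\|_r^{r-1}.
\]
Taking first $\eta$ and then $\eps$ small, we obtain \eqref{defect} by Young's inequality.

Next let $U=U_1+U_2$ and $c=(d_1k_2+d_2k_1)/(k_1+k_2)$. Then
\begin{equation}\label{algebra}
U_1=\frac{k_2U+\RR}{k_1+k_2},\qquad U_2=\frac{k_1U-\RR}{k_1+k_2},\qquad d_1U_1+d_2U_2=cU-\frac{D\RR}{k_1+k_2}.
\end{equation}
Lemma \ref{lem:dual}, applied to the sum of the two equations, gives
\[
\|\UU\|_r\le C(\|U\|_r+\|\RR\|_r)\le C(\|\RR\|_r+\|F_1+F_2\|_*).
\]
Inserting \eqref{defect} with a small $\delta$ proves \eqref{linest}.
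\end{proof}

We apply this lemma with $(k_1,k_2)=(q(v),p(v))$. By part (i), (H1) and the Arzel\`a--Ascoli theorem, these pairs lie in a compact set of the required kind whenever $t_0>0$.

\begin{proof}[Proof of Proposition \ref{prop:est} part (ii)]
Let $Q=Q_{\tau/2,T}$, $n=N+2$ and $\zeta=(t-\tau/2)^n$.

Suppose first that $\eps>0$. The functions $U_i=\zeta u_i\ge0$ satisfy \eqref{linear} with ``$\le$'', $E=0$ and $F_i=(\zeta'+a\zeta)u_i$. Define $s$ by $1/s=(1-1/n)/r+1/n$. By \eqref{embed} and H\"older's inequality,
\[
\|F_1+F_2\|_*\le C\|\zeta^{1-1/n}u\|_s\le C\|\zeta u\|_r^{1-1/n}\|u\|_1^{1/n}\le C\|\UU\|_r^{1-1/n}.
\]
Given $\delta>0$, we have $\eps\zeta'\le\delta\zeta$ where $t-\tau/2\ge n\eps/\delta$. Elsewhere, Lemma \ref{lem:crude} gives $\eps\zeta'u\le C_\delta\eps^{n-N}\le C_\delta$. Thus \eqref{linest} yields
\[
\|\UU\|_r\le C(\delta+\eps)\|\UU\|_r+C_\delta+C\|\UU\|_r^{1-1/n}.
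\]
Since $\|\UU\|_r$ is finite, this proves the claim for small $\eps$. Lemma \ref{lem:crude} covers the other $\eps\in(0,1]$.

If $\eps=0$, we apply Lemma \ref{lem:dual} with $U=\zeta u$, $c=\gamma(v)$, $E=0$ and $F=(\zeta'+a\zeta)u$. By \eqref{embed}, a bound in $L^s$ gives a bound in $L^{\tilde s}$ on a smaller cylinder when $1/s-1/\tilde s<2/(N+2)$. Finitely many such steps lead from $s=1$ to $r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:est} part (iii)]
With $U_i$ as in the previous proof, \eqref{defect} and part (ii) give $\|\zeta R\|_r\le C\delta+C_\delta\eps$ for $\eps\le\eps_\delta$. Hence $R\to0$ in $L^r(Q_{\tau,T})$.

\smallskip
\emph{Step 1: translations in time.} Write $\delta_hw=w(\cdot,t+h)-w(\cdot,t)$ for $0<h\le1$. By part (i), there is a non-decreasing function $\omega(h)\ge\sqrt h$, tending to zero with $h$, such that $|\delta_hk_i|\le\omega(h)$ in $Q_{\tau/2,T+1}$ for all solutions under consideration. We claim that
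\begin{equation}\label{transl}
\|\delta_hu_i\|_{L^r(Q_{\tau,T})}\le C\omega(h).
\end{equation}
Part (ii) and maximal regularity give $\|\pa_tu_i\|_{L^r(Q_{\tau,T+1})}\le C/\eps$. This proves \eqref{transl} if $\eps\ge\min\{\eps_0,\sqrt h\}$, where $\eps_0$ is given by Lemma \ref{lem:lin} on $Q=Q_{\tau/2,T+1}$.

In the remaining case, take $\zeta\in C_c^\infty(\tau/2,T+1)$ equal to $1$ on $[\tau,T]$. Then $U_i=\zeta\delta_hu_i$ solves \eqref{linear} with
\[
E=\zeta\big(u_1(\cdot,t+h)\,\delta_hk_1-u_2(\cdot,t+h)\,\delta_hk_2\big),\qquad F_i=\zeta'\delta_hu_i+\zeta\delta_hf_i .
\]
By part (ii), $\|E\|_r\le C\omega(h)$ and $\eps\|\FF\|_r\le C\sqrt h$. Extending $\zeta\varphi$ and $\zeta'\varphi$ by zero in time, we also have
\[
\Big|\iint_Q(F_1+F_2)\varphi\Big|=\Big|\iint\big(u\,\delta_{-h}(\zeta'\varphi)+f\,\delta_{-h}(\zeta\varphi)\big)\Big|\le Ch\|\varphi\|_{W^{2,1}_{r'}} .
\]
So \eqref{transl} follows from \eqref{linest}.

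\smallskip
\emph{Step 2: compactness of $m$.} Write $w^{(h)}=h^{-1}\int_0^hw(\cdot,t+\sigma)\dd\sigma$. Then
\[
\pa_tm^{(h)}=h^{-1}\delta_hm,\qquad\Delta m^{(h)}=h^{-1}\delta_hu-f^{(h)},\qquad\pa_\nu m^{(h)}=0 .
\]
Elliptic regularity and \eqref{transl} give
\[
\|m-m^{(h)}\|_{L^r(Q_{\tau,T})}+h\|m^{(h)}\|_{W^{1,r}(Q_{\tau,T})}\le C\omega(h),
\]
where $W^{1,r}$ refers to all $N+1$ variables. Compactness in $L^r$ follows from Rellich's theorem.

If $p,q$ are locally H\"older continuous, we can take $\omega(h)=Ch^\eta$ with $\eta\in(0,1/2]$ independent of $r$. The last estimate then bounds $m$ in the interpolation space $(L^r,W^{1,r})_{\eta,\infty}=B^\eta_{r,\infty}(Q_{\tau,T})$. For $r>2(N+1)/\eta$ this space embeds into $C^{\eta/2}(\Qb_{\tau,T})$. In particular, $u$ is uniformly bounded on $Q_{\tau,T}$.

\smallskip
\emph{Step 3: uniform convergence of $R$ in the H\"older case.} Eliminating $u_1$, we write
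\begin{equation}\label{kz}
R=k(z-u_2),\qquad k=p(v)+\frac{d_2}{d_1}q(v),\qquad z=\frac{q(v)m}{d_1k}.
\end{equation}
On $\Qb_{\tau/2,T}$ we have $0<k_0\le k\le C$, and $z$ lies in a compact set of continuous functions. Given $\delta\in(0,1)$, choose a smooth $\chi$ with $\pa_\nu\chi=0$, $|\chi-z|\le\delta$ and $\|\chi\|_{C^{2,1}}\le C_\delta$. Then $w=u_2-\chi$ satisfies
\[
|\eps(\pa_tw-d_2\Delta w)+kw|\le C\delta+C_\delta\eps .
\]
By the maximum principle, $|w|\le Ce^{-k_0(t-\tau/2)/\eps}+(C\delta+C_\delta\eps)/k_0$. Since $|R|\le C(|w|+\delta)$, we conclude by letting $\eps\to0$ and then $\delta\to0$.
\end{proof}

\subsubsection{A nonlinear duality estimate}

It remains to control the solutions near $t=0$. We test the equation with a function of its own potential.

\begin{lemma}\label{lem:nl}
Assume {\rm(H1)} and consider a weak solution with $\eps\in[0,1]$ and data $(u_0,v_0)$. Let $\tau>0$, and for $0<t\le\tau$ put
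\[
h(t)=2d_2(\tau-t),\qquad Z(t)=\Gamma_{h(t)}y(t).
\]
Then $Z\in X_r(Q_{t_0,\tau})$ for all $t_0\in(0,\tau)$ and $r<\infty$, and almost everywhere
\begin{equation}\label{Z}
-\Delta Z=y-S(h)y,\qquad\pa_tZ+\mu\Delta Z\le-2\mu y,\qquad0\le Z(t)\le\Gamma_{d_2(2\tau-t)}u_0 .
\end{equation}
If $H\in C^2([0,\infty))$ is non-decreasing and concave with $H(0)=0$, then
\begin{equation}\label{nl}
\iint_{Q_\tau}\big(2\mu y^2H'(Z)+e^{-at}gH(Z)\big)\le\int_{\Ob}H(\Gamma_{2d_2\tau}u_0)\dd u_0 .
\end{equation}
\end{lemma}

\begin{proof}
The identity for $\Delta Z$ follows from $\Delta\Gamma_h=S(h)-I$. Testing \eqref{weak} with $e^{-at}\Gamma_{h(t)}\psi$, $\psi\in C_c^\infty(\Omega)$, gives
\[
\pa_tZ=-2d_2S(h)y+S(h)(\mu y)-\mu y+e^{-at}\Gamma_h(f-au).
\]
The regularity of $Z$ now follows from Proposition \ref{prop:est}(ii). The second claim in \eqref{Z} follows from $f\le au$ and $S(h)(\mu y)+\mu S(h)y\le2d_2S(h)y$.

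Let $\psi\ge0$ belong to $C_c^\infty(\Omega)$, or be of the form $S(\eta)u_0$ with $\eta>0$. As long as $d_2t\le L$,
\begin{equation}\label{super}
(\pa_t+\mu\Delta)\Gamma_{L-d_2t}\psi=(\mu-d_2)S(L-d_2t)\psi-\mu\psi\le0 .
\end{equation}
By \eqref{sub} and the symmetry of the kernel, $\Gamma_{L-d_2t}y(t)\le\Gamma_Lu_0$ almost everywhere. For a given $t$, the choice $L=d_2(2\tau-t)$ proves the last claim in \eqref{Z}.

By concavity, $(\pa_t+\mu\Delta)H(Z)\le-2\mu yH'(Z)$. Since $Z(\tau)=0$, \eqref{sub} with $\varphi=H(Z)$ gives, for almost every $t_0\in(0,\tau)$,
\[
\iint_{Q_{t_0,\tau}}\big(2\mu y^2H'(Z)+e^{-at}gH(Z)\big)\le\int_\Omega y(t_0)H\big(\Gamma_{d_2(2\tau-t_0)}u_0\big).
\]
For $0<\eta<d_2\tau$ let $\Psi_\eta(t)=\Gamma_{d_2(2\tau-t)-\eta}S(\eta)u_0$. By \eqref{super} and concavity, $(\pa_t+\mu\Delta)H(\Psi_\eta)\le0$. Hence \eqref{sub} gives
\[
\int_\Omega y(t_0)H(\Psi_\eta(t_0))\le\int_{\Ob}H(\Psi_\eta(0))\dd u_0\le\int_{\Ob}H(\Gamma_{2d_2\tau}u_0)\dd u_0 .
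\]
As $\eta$ decreases to $0$, $\Psi_\eta(t_0)$ increases to $\Gamma_{d_2(2\tau-t_0)}u_0$. We let $\eta\to0$ and then $t_0\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:est} part (iv)]
The choice $H(z)=z$ in \eqref{nl} gives the second estimate. For the first, take $H(z)=1-e^{-z}$. Then $H+H'=1$, and $g\le au^2$ implies
\[
g\le ae^{2at}y^2H'(Z)+gH(Z).\qedhere
\]
\end{proof}

\subsection{Passing to the limit \texorpdfstring{$\eps\to0$}{}}

\begin{lemma}\label{lem:comp}
Assume {\rm(H1)}. Take a sequence of weak solutions of \eqref{sys} with $\eps\to0$ whose data have bounded masses. Along a subsequence, $u_i^\eps\to u_i$ in $L^r(Q_{\tau,T})$ and $v^\eps\to v$ in $W^{2,1}_r(Q_{\tau,T})$, for all $0<\tau<T$ and $r<\infty$. The limit satisfies \eqref{split} and is a weak solution of \eqref{lim}. If $p,q$ are locally H\"older continuous, the convergence is uniform on $\Qb_{\tau,T}$.
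\end{lemma}

\begin{proof}
By Proposition \ref{prop:est} and a diagonal argument, we may assume that, on each $Q_{\tau,T}$, $v^\eps$ converges uniformly, while $m^\eps$ converges and $R^\eps\to0$ in every $L^r$. In the H\"older case all three converge uniformly.

The last identity in \eqref{algebra}, written for $(u_1^\eps,u_2^\eps)$, shows that $u^\eps$ converges in the same sense. The first two show that $u_i^\eps$ converges and that the limit satisfies \eqref{split}. We can therefore pass to the limit in the weak formulations for $u^\eps$ and $v^\eps$. Maximal regularity, with a cut-off in time, gives the convergence of $v^\eps$ in $W^{2,1}_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} parts (i) and (ii)]
Existence is Proposition \ref{prop:ex}. Take the subsequence from Lemma \ref{lem:comp}. By \eqref{mass}, it also converges in $L^1(Q_T)$.

Wherever $\Gamma_1u_0$ is finite, $\Gamma_hu_0$ decreases to zero as $h\to0$. Thus (H2), \eqref{init} and dominated convergence give
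\begin{equation}\label{noloss}
\ell(t):=\sup_\eps\iint_{Q_t}g^\eps\longrightarrow0\qquad\text{as }t\to0 .
\end{equation}
For smooth $\psi=\psi(x)$ with $\pa_\nu\psi=0$, \eqref{weak} and \eqref{mass} yield
\begin{equation}\label{trace}
\Big|\int_\Omega u^\eps(t)\psi-\int_{\Ob}\psi\dd u_0\Big|\le C_\psi\big(t+\ell(t)\big),\qquad0<t\le1 .
\end{equation}
The limit $u$ inherits this bound. The analogous bound for $v$ holds without the term $\ell(t)$. Such $\psi$ are dense in $C(\Ob)$, so the limit has data $(u_0,v_0)$. This proves (i).

Under either hypothesis of (ii), $\sup_\eps\|u^\eps\|_{L^2(Q_t)}\to0$ as $t\to0$. In the first case this follows from \eqref{noloss} and $g\ge\min\{a_1,a_2\}u^2$. In the second it follows from the second estimate in \eqref{init} and dominated convergence. Together with (i), this gives $u_i^\eps\to u_i$ in $L^2(Q_T)$. Finally, $v^\eps-v$ solves a linear heat equation with zero initial value and source $\alpha(u^\eps-u)$. It therefore tends to zero in $W_2^{2,1}(Q_T)$.
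\end{proof}

\begin{remark}
If $a_1=a_2=0$, then $g=0$. The proofs of existence and of part (i) then apply to all $u_0,v_0\in\MM$, including Dirac masses.
\end{remark}

\subsection{Uniqueness of the limit}

Under \eqref{kato}, the density may be unbounded near $t=0$. The next lemma shows that it is nevertheless a small multiplier, in analogy with the form bounds for Kato class potentials \cite{AS}. For $V\in X_2(Q_\tau)$ we write
\[
[V]=\|\pa_tV\|_{L^2(Q_\tau)}+\|\Delta V\|_{L^2(Q_\tau)} .
\]

\begin{lemma}\label{lem:hardy}
Assume {\rm(H1)} and consider a weak solution with data $(u_0,v_0)$. Let $0<\tau\le1$ and suppose that $\kappa:=\sup_{\Ob}\Gamma_{4d_2\tau}u_0<\infty$. If $V\in X_2(Q_\tau)$ vanishes at $t=0$ or at $t=\tau$, then
\[
\|uV\|_{L^2(Q_\tau)}\le C\kappa[V],
\]
where $C$ depends only on $\Omega,d,D,a$.
\end{lemma}

\begin{proof}
By density and Fatou's lemma, we may assume that $V$ is smooth. For functions on $\Omega$ put $\mathcal E(\phi)=\|\na\phi\|_2^2+\tau^{-1}\|\phi\|_2^2$. We have $\frac{\mathrm d}{\mathrm dt}\|\na V\|_2^2=-2\int_\Omega\pa_tV\Delta V$ and $\|V(t)\|_2\le\sqrt\tau[V]$. Together with elliptic regularity, this gives
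\begin{equation}\label{EV}
\sup_{0\le t\le\tau}\mathcal E(V(t))+\sum_{l=1}^N\int_0^\tau\mathcal E(\pa_{x_l}V)\le C[V]^2 .
\end{equation}

Let $Z$ be as in Lemma \ref{lem:nl} with $2\tau$ in place of $\tau$. On $Q_\tau$ we have $0\le Z\le\kappa$ and $h\ge2d_2\tau$. By \eqref{harnack},
\[
S\big(\tfrac h{2\lambda}\big)y\le\frac Ch\int_{h/2}^hS(\sigma)y\dd\sigma\le\frac{C\kappa}\tau ,
\]
and hence $S(h)y\le C\kappa/\tau$. For $\phi\in C^1(\Ob)$ we test the identity $-\Delta Z=y-S(h)y$ with $(\kappa-Z)\phi^2$ and with $\phi^2$. For almost every $t$, we find
\begin{align*}
\|\phi\na Z\|_2^2&\le2\kappa\|\phi\na Z\|_2\|\na\phi\|_2+C\kappa^2\tau^{-1}\|\phi\|_2^2,\\
\int_\Omega y\phi^2&\le2\|\phi\na Z\|_2\|\na\phi\|_2+C\kappa\tau^{-1}\|\phi\|_2^2 .
\end{align*}
It follows that
\begin{equation}\label{form}
\int_\Omega\big(|\na Z|^2+\kappa y\big)\phi^2\le C\kappa^2\mathcal E(\phi).
\end{equation}

By \eqref{Z},
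\[
(\pa_t+\mu\Delta)(ZV^2)\le-2\mu yV^2+2ZV(\pa_tV+\mu\Delta V)+4\mu V\na Z\cdot\na V+2\mu Z|\na V|^2 .
\]
We use $\varphi=ZV^2$ in \eqref{sub}. For almost every $t_0$, with norms taken on $Q_{t_0,\tau}$,
\begin{align*}
2d_1\|yV\|_2^2&\le\kappa\int_\Omega(yV^2)(t_0)+C\|yV\|_2\big(\kappa[V]+\big\||\na Z||\na V|\big\|_2\big)+C\kappa\iint_{Q_{t_0,\tau}}y|\na V|^2\\
&\le C\kappa^2[V]^2+C\kappa[V]\|yV\|_2 .
\end{align*}
The last step uses \eqref{form} and \eqref{EV}. We absorb $\|yV\|_2$ and let $t_0\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} part (iii)]
Let $(u,v)$ and $(\tilde u,\tilde v)$ be weak solutions of \eqref{lim} with the same data. Put $U=u-\tilde u$ and $V=v-\tilde v$. Choose $\tau\le1$ so small that $\kappa\le1$. Norms are taken on $Q_\tau$, and constants do not depend on $\tau$.

By \eqref{init}, $u,\tilde u\in L^2(Q_\tau)$. Hence $V\in X_2(Q_\tau)$, $V(0)=0$ and $[V]\le C\|U\|_2$. Lemma \ref{lem:hardy} then gives $\|\tilde uV\|_2\le C\kappa\|U\|_2$. Since $\gamma$ and $b$ are bounded and Lipschitz,
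\[
|m-\tilde m-\gamma(v)U|\le C\tilde u|V|,\qquad|f-\tilde f|\le C(1+u+\tilde u)\big(|U|+\tilde u|V|\big).
\]
For smooth $\varphi\in X_2(Q_\tau)$ with $\varphi(\tau)=0$, we subtract the two weak formulations and use Lemma \ref{lem:hardy} again:
\begin{align*}
\Big|\iint_{Q_\tau}U\big(\pa_t\varphi+\gamma(v)\Delta\varphi\big)\Big|
&\le C\kappa\|U\|_2\|\Delta\varphi\|_2+C\|U\|_2\|(1+u+\tilde u)\varphi\|_2\\
&\le C(\kappa+\tau)\|U\|_2[\varphi].
\end{align*}
By density, this holds for all $\varphi\in X_2(Q_\tau)$ with $\varphi(\tau)=0$.

There is such a $\varphi$ with $\pa_t\varphi+\gamma(v)\Delta\varphi=U$ and $[\varphi]\le C\|U\|_2$. Indeed, as in \cite{PS}, multiplying the equation by $\Delta\varphi$ gives $d_1\|\Delta\varphi\|_2\le\|U\|_2$ for any measurable coefficient with values in $[d_1,d_2]$. Existence then follows by the method of continuity. We conclude that $\|U\|_2^2\le C(\kappa+\tau)\|U\|_2^2$. By \eqref{kato}, $U=V=0$ on $Q_\tau$ for small $\tau$.

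Suppose that the solutions coincide on a maximal interval $(0,t_*)$ with $t_*<\infty$. They coincide at $t_*$ by weak-$*$ continuity. Lemma \ref{lem:mono} gives $\Gamma_hu(t_*)\le Ch^\theta$ for $h\le1$, so $u(t_*)$ satisfies \eqref{kato}. Restarting the argument at $t_*$ gives a contradiction. Convergence of the whole family follows from uniqueness and part (i).
\end{proof}

\subsection{Optimality of the assumptions}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
If $a_1,a_2>0$, then $u\in L^2(Q_1)$ by \eqref{mass}. For $0<\eta<1$ and $k\ge1$, let
\[
w_\eta=\int_\eta^1S(\sigma)u_0\dd\sigma,\qquad\psi=\min\{w_\eta/k,1\}.
\]
Since $-\Delta w_\eta\le S(\eta)u_0$, we have
\[
\|\psi\|_2^2\le\|\psi\|_1\le\frac{\|u_0\|_1}k,\qquad\|\na\psi\|_2^2=\frac1k\int_\Omega\na\psi\cdot\na w_\eta\le\frac{\|u_0\|_1}k .
\]
The function $\varphi=(1-t)S(t)\psi$ is continuous on $\Qb_1$ and smooth for $t>0$. On $Q_1$ it satisfies
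\[
0\le\varphi\le1,\qquad\|\varphi\|_1\le C/k,\qquad\|\pa_t\varphi\|_2+\|\Delta\varphi\|_2\le Ck^{-1/2}.
\]
We insert it into \eqref{weak} with $t_1=1$ and let $t_0\to0$:
\[
\int_{\Ob}\psi\dd u_0\le Ck^{-1/2}\|u\|_{L^2(Q_1)}+\iint_{Q_1}|f|\varphi\le Ck^{-1/2}+\iint_{Q_1\cap\{|f|>\sqrt k\}}|f| .
\]
As $\eta\to0$, $\psi$ increases to $1$ on the set $\{\Gamma_1u_0=\infty\}$. The $u_0$-measure of this set is therefore bounded by the right-hand side, which tends to zero as $k\to\infty$.
\end{proof}

\begin{remark}
The compactness in Lemma \ref{lem:comp} fails for discontinuous rates. Let $\Omega=(0,1)$, $a_1=a_2=0$, $q=\mathbf 1_{[0,1)}$ and $p=1-q$. Define $U_1,U_2$ on $[0,1]$ by $d_1U_1+d_2U_2=1$ and
\[
U_2(\xi)=A\cosh\frac{\xi}{\sqrt{d_2}}\ \text{ for }\xi\le\tfrac12,\qquad U_1(\xi)=B\cosh\frac{1-\xi}{\sqrt{d_1}}\ \text{ for }\xi\ge\tfrac12 .
\]
The constants $A,B>0$ are determined by $C^1$ matching at $\xi=1/2$. Then $U_1,U_2>0$, and $U=U_1+U_2=(1-DU_2)/d_1$ is strictly decreasing.

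For $n\in\mathbb N$, let $V_n$ solve $-n^2D_vV_n''+\beta V_n=\alpha U$ with Neumann conditions. By the maximum principle for $V_n$ and $V_n'$, the function $V_n$ is strictly decreasing and lies between two positive constants independent of $n$. Extend all functions evenly and with period $2$. Then $(U_1,U_2,V_n)(nx)/V_n(1/2)$ is a stationary solution of \eqref{sys} with $\eps=n^{-2}$. These solutions are uniformly bounded, but their densities oscillate and have no strongly convergent subsequence. Note that the data in this example depend on $\eps$.
\end{remark}

\subsection{Large times and stationary solutions}

\begin{proof}[Proof of Corollary \ref{cor}]
The masses satisfy
\[
\frac{\mathrm d}{\mathrm dt}\|u\|_1\le a\|u\|_1-\frac{\min\{a_1,a_2\}}{|\Omega|}\|u\|_1^2,\qquad\frac{\mathrm d}{\mathrm dt}\|v\|_1=\alpha\|u\|_1-\beta\|v\|_1 .
\]
Hence there is $M_*$, independent of $\eps$ and the data, such that $\|u(t)\|_1+\|v(t)\|_1\le M_*$ after a time depending only on a bound for the initial masses. Applying Proposition \ref{prop:est}(i) and (iii) to time translates, with $M=M_*$, $\tau=1$ and $T=2$, gives the constant $C_*$.

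Now let $\eps_n\to0$ and $t_n\to\infty$. By Lemma \ref{lem:comp} and a diagonal argument, a subsequence of the solutions translated by $t_n$ converges locally uniformly on $\Ob\times\mathbb R$ to a bounded solution of \eqref{split}--\eqref{lim}. This proves (i). Applied to stationary solutions, whose masses are at most $M_*$, it proves (ii).

For (iii), consider a closed ball of positive triples in $C(\Ob)^3$ centred at the given stationary solution. For $\eps\in[0,1]$ define $\mathcal T_\eps(u_1,u_2,v)=(\hat u_1,\hat u_2,\hat v)$ on this ball by
\begin{gather*}
d_1\hat u_1+d_2\hat u_2=\hat m:=(1-\Delta)^{-1}(m+f),\qquad\hat v=\alpha(\beta-D_v\Delta)^{-1}u,\\
-\eps d_2\Delta\hat u_2=q(\hat v)\hat u_1-p(\hat v)\hat u_2+\eps f_2,
\end{gather*}
where $\Delta$ is the Neumann Laplacian. The fixed points of $\mathcal T_\eps$ are stationary solutions.

As in \eqref{kz}, the last equation reads $-\eps d_2\Delta\hat u_2+k(\hat u_2-z)=\eps f_2$. Here $k\ge k_0>0$ and $z$ are functions of $(\hat m,\hat v)$, so they range over relatively compact subsets of $C(\Ob)$. Each $\mathcal T_\eps$ is thus continuous and compact. The elliptic version of Step 3 in the proof of Proposition \ref{prop:est}(iii) gives $|\hat u_2-z|\le C\delta+C_\delta\eps$ for every $\delta>0$. Hence $\mathcal T_\eps\to\mathcal T_0$ uniformly on the ball.

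The map $\mathcal T_0$ is $C^1$, and by hypothesis $I-\mathcal T_0'$ is injective at the centre. The centre is therefore an isolated fixed point of Leray--Schauder index $\pm1$. By stability of the degree, every sufficiently small concentric ball contains a fixed point of $\mathcal T_\eps$ for all small $\eps$.
\end{proof}

\appendix
\section{Global weak solutions for \texorpdfstring{$\eps>0$}{positive epsilon}}\label{app}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
Here $\eps$ is fixed, and constants may depend on it.

\smallskip
\emph{Step 1: smooth data.} For $\eta\in(0,1)$ consider \eqref{sys} with data $S(\eta)u_{1,0}$, $S(\eta)u_{2,0}$, $S(\eta)v_0$, and evaluate the reaction terms at the positive parts of the unknowns. The heat semigroup is compact on $C(\Ob)$, and the nonlinearity is continuous and bounded on bounded sets. By \cite[Section 6.2]{Pazy}, there is a mild solution which is global unless its supremum norm becomes unbounded in finite time. It lies in $X_r$ on compact subintervals of its interval of existence. Testing with the negative parts shows that it is non-negative.

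The proofs of Proposition \ref{prop:est}(i) and Lemma \ref{lem:crude} use the solution only on $(0,T)$, with constants that stay bounded for bounded $T$. They exclude blow-up, so we obtain a global solution $(u_1^\eta,u_2^\eta,v^\eta)$.

\smallskip
\emph{Step 2: the limit $\eta\to0$.} By Lemma \ref{lem:crude}, a subsequence converges, locally uniformly on $\Ob\times(0,\infty)$, to a weak solution. Let $H(z)=1-e^{-z}$. By symmetry of $S(\eta)$ and Jensen's inequality,
\[
\int_\Omega H\big(\Gamma_hS(\eta)u_0\big)S(\eta)u_0\le\int_{\Ob}H\big(\Gamma_hS(2\eta)u_0\big)\dd u_0\le\int_{\Ob}H(\Gamma_{h+2\eta}u_0)\dd u_0 .
\]
With \eqref{init} and (H2), this gives $\lim_{t\to0}\limsup_{\eta\to0}\iint_{Q_t}g^\eta=0$. As in \eqref{trace}, the limit has data $(u_0,v_0)$. If $p,q$ are bounded, then $|R|\le Cu$, and the same argument applies to each $u_i$ separately.

\smallskip
\emph{Step 3: integrable data and unbounded rates.} Fix $k\ge1$ and let $P(s)=ks/(k+s)$. For $s\ge0$,
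\[
P(s)\le\min\{s,k\},\qquad 0<P'\le1,\qquad sP'(s)\le k,\qquad(P')^2\le-kP'' .
\]
Let $\xi$ be a smooth cut-off function with $0\le\xi\le1$, equal to $1$ on $[0,k]$ and to $0$ on $[2k,\infty)$. Let $\psi\in C^1(\Ob)$ and $w=\psi\xi(v)$. For the approximate solutions, with the superscript $\eta$ omitted,
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int_\Omega P(u_i)w^2={}&-d_i\int_\Omega P''(u_i)w^2|\na u_i|^2-2\int_\Omega P'(u_i)w\na u_i\cdot\big(d_i\na w+D_v\psi\xi'(v)\na v\big)\\
&-D_v\int_\Omega P(u_i)\na\big(\psi^2(\xi^2)'(v)\big)\cdot\na v+\int_\Omega P(u_i)\psi^2(\xi^2)'(v)(\alpha u-\beta v)\\
&+\int_\Omega P'(u_i)w^2\big(f_i+(-1)^i\eps^{-1}R\big).
\end{align*}
On $\{v\le2k\}$ the last bracket is at least $-C(1+u)u_i$. Applying Young's inequality to the first two terms, we get
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega P(u_i)w^2\ge-C\int_\Omega\big(1+u+|\na v|^2\mathbf 1_{\{v\le2k\}}\big),
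\]
with $C$ independent of $\eta$. Testing the equation of $v$ with $P'(v)$ gives, for $t\le1$,
\[
\iint_{Q_t}|\na v|^2\mathbf 1_{\{v\le2k\}}\le C\big(t+\|v(t)-v(0)\|_1\big).
\]
We integrate in time and let $\eta\to0$. The limit solution satisfies
\[
\int_\Omega u_i(t)\psi^2\ge\int_\Omega P(u_{i,0})\xi(v_0)^2\psi^2-C\big(t+\|v(t)-v_0\|_1\big).
\]
By Duhamel's formula and \eqref{mass}, $v(t)\to v_0$ in $L^1(\Omega)$. Letting $t\to0$ and then $k\to\infty$, we obtain
\[
\liminf_{t\to0}\int_\Omega u_i(t)\psi^2\ge\int_\Omega u_{i,0}\psi^2,\qquad i=1,2 .
\]
Since $u_1(t)+u_2(t)\to u_{1,0}+u_{2,0}$ weakly-$*$, both limits exist and equality holds. The functions $\psi^2$ span a dense subspace of $C(\Ob)$, which completes the proof.
\end{proof}

\end{document}
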